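\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\title{Quantum principal bundles and K-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\G}{\mathbb{G}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
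\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sq}{C(\mathrm{S}^2_q)}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
We classify the principal bundles, with arbitrary compact quantum structure group, over the C*-algebra of the standard Podle\'s sphere. Each one is glued from two Galois objects by a homomorphism from their Ehresmann--Schauenburg algebra to the Calkin algebra, and its gauge group is the stabiliser of that homomorphism. The role of $\pi_1(G)$ in classical clutching is taken by the whole odd K-homology of $G$. For coamenable structure groups we classify the bundles with trivial fibres over every quantum flag manifold, cell by cell, in terms of relative K-homology. Full $\SU_q(2)$-bundles correspond to integer matrices which are strictly triangular for the Bruhat order, and full $\SU(3)$-bundles to commuting pairs of such matrices. From rank three on, there are infinitely many bundles all of whose associated vector bundles are trivial.
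\end{abstract}

\maketitle
\tableofcontents
\parskip = .75 ex

\section{Introduction}

To do gauge theory on a space one must know which principal bundles it carries and what their gauge groups are. For a finite cell complex the classical answer comes from clutching: a bundle is trivial over each cell and is determined by the way the pieces are attached. In noncommutative geometry principal bundles are modelled by Hopf--Galois extensions \cite{Schn,BM}, the basic example being the monopole bundle over the standard Podle\'s sphere \cite{Po}. Han and Landi \cite{HL} identified the gauge group of such an extension with the group of bisections of its Ehresmann--Schauenburg bialgebroid, and found that for the monopole this group is only $\IC^\times$. One is led to ask what the other bundles over the quantum sphere are, and whether so small a gauge group is the exception or the rule. We answer both questions for the C*-algebra of the sphere, and then extend the answers to all quantum flag manifolds.

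Over a point, bundles with compact quantum structure group correspond to unitary fibre functors \cite{BRV}. Over a general C*-algebra they correspond to tensor functors into bimodules \cite{Ne}, or to factor systems \cite{SW3}. For abelian structure groups there is a cohomological classification \cite{SW1}. As far as we know, these descriptions have not led to a classification for a nonabelian group over any of the standard $q$-deformed spaces. Gluing constructions go back to Pflaum \cite{Pf} and to Budzy\'nski and Kondracki \cite{BK}. In the framework of \cite{BK} transition functions are central, so that every bundle reduces to the classical subgroup of the structure group. Closest to our construction is the work of Hajac and Wagner \cite{HW}, who show that pullbacks along one surjection preserve principality and present the monopole bundle as such a pullback.

The C*-algebra of the quantum sphere consists of one point and one open cell, the compact operators. We prove that \emph{every} bundle over it is obtained from a Galois object $P_0$ over the point, a Galois object $P_1$ over the cell, and a $*$-homomorphism $\tau$ from a two-object Ehresmann--Schauenburg algebra $\cC(P_0,P_1)$ to the Calkin algebra (Theorem~\ref{sphere}). When both Galois objects are trivial, $\tau$ is defined on the functions on the structure group. We call the bundle \emph{full} if $\tau$ is injective. For a connected compact Lie group $G$, the homotopy classes of bundles with trivial fibres are then in bijection with the K-homology group $K_1(G)$, and so are the isomorphism classes of full bundles. The latter statement also holds for the deformations $G_q$ (Theorem~\ref{khom}). Thus the quantum two-sphere carries exactly one full $\SU_q(2)$-bundle of each integer charge. When $G$ is simply connected of rank at least three, it carries infinitely many $G_q$-bundles which no associated vector bundle can tell from the trivial one.

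A quantum flag manifold has one cell for each Schubert cell. For any coamenable structure group we show that a bundle with trivial fibres always extends across a new cell, and that the extensions are classified by an ideal together with a class in relative K-homology (Theorem~\ref{attach}). In low rank this recursion can be solved (Theorem~\ref{lowrank}). For instance, the full $\SU_q(2)$-bundles over $\IC\mathrm{P}^n_q$ are parametrised by $\IZ^{n(n+1)/2}$. As for gauge groups, the monopole turns out to be typical. The gauge group of a bundle with trivial fibres always embeds in the group of characters of the structure Hopf algebra, and for a full bundle it is the group of central characters (Proposition~\ref{gauge}).

The analytic input is the extension theory of Busby \cite{Bu}, Brown, Douglas and Fillmore \cite{BDF}, and Voiculescu \cite{Vo}. The idea of correcting an isomorphism of extensions so as to realise a prescribed map in K-theory comes from the classification of non-simple C*-algebras \cite{Ro,GR}. Our bundles are Hopf--Galois extensions in the algebraic sense, but their base is a C*-algebra. We do not classify bundles over the polynomial subalgebras.

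We proceed as follows. Notation and quoted results are collected in \S\ref{s2}. In \S\ref{s3} we prove a clutching theorem for one cell, and in \S\ref{s4} we apply it to the quantum sphere and work out examples. Quantum flag manifolds are treated in \S\ref{s5}. An appendix compares the outcome with classical clutching.

\section{Preliminaries}\label{s2}

\subsection{Compact quantum groups}\label{cqg}
Let $\G$ be a compact quantum group, $H$ its Hopf $*$-algebra of matrix coefficients and $C(\G)$ the universal C*-completion of $H$, assumed separable. A representation $V$ is always finite dimensional and unitary, with dimension $d_V$ and matrix $u_V\in M_{d_V}(H)$. Since $H$ is cosemisimple, a right $H$-comodule algebra $(A,\delta)$ is a faithfully flat Hopf--Galois extension of its coinvariants as soon as the canonical map $a\ot a'\mapsto (a\ot1)\delta(a')$ is onto $A\ot H$ \cite[Thm.~I]{Schn}.

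We write $\Char(H)$ for the convolution group of unital algebra maps $H\to\IC$, and $\Char_*(H)$ for the subgroup of $*$-preserving ones. For a compact Lie group $G$ these are $G_\IC$ and $G$. A character $g$ defines $R_g=(\id\ot g)\delta$ on any comodule algebra, and $L_g=(g\ot\id)\Delta$ on $H$. The $L_g$ are exactly the equivariant algebra automorphisms of $H$. We call $g$ \emph{central} if $L_g=R_g$ on $H$. A Galois object with a character $\omega$ is isomorphic to $H$ through $(\omega\ot\id)\delta$.

One calls $\G$ \emph{coamenable} if $C(\G)$ coincides with the reduced completion. Then $C(\G)$ is nuclear \cite{BT}. Compact groups are coamenable, and so are the deformations $G_q$, $0<q\le1$, of a simply connected semisimple compact Lie group $G=G_1$. Let $V_1,\dots,V_r$ be the fundamental representations of $G$. The K-theory of $G$ is the exterior algebra on the odd classes $[u_{V_i}]$ \cite{Ho}. The algebras $C(G_t)$, $t\in[q,1]$, form a continuous field in which the $u_V$ are continuous sections, and the evaluation maps are KK-equivalences \cite[\S\S5,6]{NT}. Hence $C(G_q)$ satisfies the universal coefficient theorem (UCT), and its two K-groups are free of rank $2^{r-1}$. For $r\le2$ the group $K_1(C(G_q))$ is generated by the $[u_{V_i}]$. The group of $*$-characters is path connected, being the maximal torus when $q<1$.

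\subsection{Extensions and mapping cones}\label{ext}
Let $\cL$, $\cK$ and $\cQ=\cL/\cK$ be the bounded operators, the compact operators and the Calkin algebra of $\ell^2$. A dot denotes the image in $\cQ$, and $e\in\cK$ is a rank one projection. We put $K^i(C)=KK^i(C,\IC)$, and $K_1(Y)=K^1(C(Y))$ for a compact metrisable space $Y$.

An \emph{extension} of a separable unital C*-algebra $C$ is a unital injective $*$-homomorphism $\tau:C\to\cQ$. The preimage of $\tau(C)$ in $\cL$ is denoted $C_\tau$. Extensions modulo conjugation by unitaries of $\cL$ form the set $\Ext_s(C)$. We use the following standard facts \cite{BDF,Vo,Bl,HR}.
\begin{itemize}
\item[(E1)] For any unital representation $\rho$ of $C$ on a separable Hilbert space, $\tau\oplus\dot\rho$ is conjugate to $\tau$ by a unitary operator.
\item[(E2)] If $C$ is nuclear, each unital $*$-homomorphism $\tau:C\to\cQ$ has a homotopy invariant class $[\tau]\in K^1(C)$, whose pairing with a unitary $u$ is $\Ind\tau(u)$. This identifies $K^1(C)$ with the set of extensions modulo conjugation by unitaries of $\cQ$. If $C$ also has a character, then $\Ext_s(C)=K^1(C)$.
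\end{itemize}

The mapping cone of an inclusion $D\subseteq C$ is
\[
M(D,C)=\{f\in C_0([0,1),C): f(0)\in D\},
\]
with $\ev:M(D,C)\to D$ the evaluation at $0$. There is an exact sequence
\begin{equation}\label{puppe}
K^0(C)\longrightarrow K^0(D)\xrightarrow{\ \ev^*\ }K^0(M(D,C))\longrightarrow K^1(C),
\end{equation}
and a dual one in K-theory. A partial isometry $s$ over $C$ whose source and range projections are matrices over $D$ has a natural class $[s]\in K_0(M(D,C))$, with $\ev_*[s]=[ss^*]-[s^*s]$. This class is additive. It does not change if $s$ is composed with a partial isometry over $D$ with matching projection. For unitary $s$ it is, up to sign, the image of the class of $s$ in $K_1(C)$ \cite{Pu,Ha}.

\section{Principal bundles over C*-algebras}\label{s3}

\subsection{Frames and restrictions}
\begin{defi}
A \textup{$\G$-bundle} over a unital C*-algebra $B$ is a right $H$-comodule $*$-algebra $A$ which admits a C*-norm and is a Hopf--Galois extension of $A^{coH}=B$. An \textup{isomorphism} of bundles is an equivariant $*$-isomorphism; it may act nontrivially on $B$.
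\end{defi}

These are the Peter--Weyl subalgebras of free actions of $\G$ with fixed point algebra $B$ \cite{BDH,Ne}. A bundle over $\IC$ is called a \emph{compact Galois object}. As in \cite[\S3.2]{HL}, the \emph{gauge group} of $A$ consists of the equivariant algebra automorphisms which restrict to the identity on $B$; they need not preserve the involution. By \cite[\S4.2]{HL} it is also the group of bisections of the Ehresmann--Schauenburg bialgebroid.

For a representation $V$ of dimension $d$, let $\Gamma_V$ be the $B$-bimodule of rows $\xi\in A^{1\times d}$ with $\delta(\xi_i)=\sum_j\xi_j\ot(u_V)_{ji}$. This is the associated vector bundle. The entries of such rows span $A$, and $\xi\eta^*\in B$ for $\xi,\eta\in\Gamma_V$. The next lemma is a form of \cite[Lem.~3.3]{SW3}.

\begin{lem}
There is a matrix $v\in M_{n\times d}(A)$, for some $n$, with rows in $\Gamma_V$ and $v^*v=1_d$.
\end{lem}
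\begin{proof}
We may take $V$ irreducible. Write the elements $1\ot(u_V)_{ij}$ as images under the canonical map and compare coefficients of the linearly independent entries of $u_V$. This shows that $\Gamma_V$ generates the left $A$-module $A^{1\times d}$. So $zy=1_d$ for matrices $z,y$ over $A$, with the rows of $y$ in $\Gamma_V$. In a C*-completion $y^*y$ is then invertible, so $0$ is at most an isolated point of the spectrum of $yy^*\in M_n(B)$. Put $v=f(yy^*)y$, where $f(t)=t^{-1/2}$ for $t>0$ and $f(0)=0$.
\end{proof}

We call $v$ a \emph{frame} for $V$. It gives a $*$-homomorphism
\[
\varphi_V:B\to M_n(B),\qquad \varphi_V(b)=vbv^*,\qquad\text{with}\quad vb=\varphi_V(b)v .
\]
Another frame $v'$ gives a map conjugate to this one by the partial isometry $v'v^*$, which has entries in $B$. Since $\Gamma_V=B^{1\times n}v$, the algebra $A$ is spanned by $B$-multiples of entries of isometries. It therefore has a universal C*-completion $\wh A$, and $\delta$ extends to a map $\wh A\to\wh A\ot_{\min}C(\G)$. Moreover
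\[
\Gamma_V=\{\xi\in\wh A^{\,1\times d}:\xi v^*\in B^{1\times n}\},
\]
so $\Gamma_V$ is norm closed. A closed ideal $I\subseteq B$ is called \emph{invariant} if $\varphi_V(I)\subseteq M_n(I)$ for all $V$.

\begin{lem}\label{restrict}
If $I$ is invariant, then $J:=IA=AI$ is a $*$-ideal, and its closure $\wh J$ in $\wh A$ satisfies $A\cap\wh J=J$. The quotient $A/J$ is a $\G$-bundle over $B/I$, with completion $\wh A/\wh J$.
\end{lem}
\begin{proof}
From $vb=\varphi_V(b)v$ we get $AI\subseteq IA$, and taking adjoints gives equality. An element of $\wh A$ lies in $\wh J$ exactly when an approximate unit of $I$ acts on it as an approximate unit. Hence $B\cap\wh J=I$ and, by continuity of $\delta$, the space $A\cap\wh J$ is a subcomodule. If $\xi\in\Gamma_V$ has entries in $\wh J$, then $\xi v^*$ has entries in $I$, so $\xi=(\xi v^*)v$ has entries in $J$. Thus $A\cap\wh J=J$, and $A/J$ has a C*-norm. Its coinvariants are $B/I$ by cosemisimplicity, and surjectivity of the canonical map passes to quotients. The last claim follows from the universal property.
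\end{proof}

\subsection{Clutching along a cell}
Suppose that $B$ contains an ideal $I=\cK$. Let $\pi:B\to\cL$ be the corresponding irreducible representation, put $B_0=B/I$, and let $\sigma:B_0\to\cQ$ be the map induced by $\pi$. Then \cite{Bu}
\[
B=\{(T,b)\in\cL\oplus B_0:\dot T=\sigma(b)\}.
\]
A \emph{clutching datum} is a triple $(A_0,P,\gamma)$. Here $A_0$ is a bundle over $B_0$, $P$ is a compact Galois object, and $\gamma:A_0\to\cQ\ot P$ is an equivariant $*$-homomorphism with $\gamma(b)=\sigma(b)\ot1$ for $b\in B_0$. Tensor products with $P$ or $H$ are algebraic. We put
\begin{equation}\label{pullback}
A(A_0,P,\gamma)=\{(y,a)\in(\cL\ot P)\oplus A_0:\dot y=\gamma(a)\},
\end{equation}
and write $\Pi$ for the projection to $\cL\ot P$.

\begin{prop}\label{clutch}
With the notation above, the following hold.
\begin{itemize}
\item[(1)] The algebra \eqref{pullback} is a $\G$-bundle over $B$ for which $I$ is invariant.
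\item[(2)] Every $\G$-bundle over $B$ for which $I$ is invariant is isomorphic to one of these, by a map which is the identity on $B$.
\item[(3)] Let $\Phi:A(A_0,P,\gamma)\to A(A_0',P',\gamma')$ be an equivariant algebra isomorphism which restricts to a $*$-automorphism of $B$ preserving $I$. Then $\Phi=(\Ad W\ot\theta,\Phi_0)$ for a unitary $W\in\cL$ and equivariant algebra isomorphisms $\theta:P\to P'$ and $\Phi_0:A_0\to A_0'$ with
\begin{equation}\label{morph}
\gamma'\circ\Phi_0=(\Ad\dot W\ot\theta)\circ\gamma .
\end{equation}
Conversely, \eqref{morph} makes $(\Ad W\ot\theta,\Phi_0)$ an equivariant isomorphism. It preserves the involution exactly when $\theta$ and $\Phi_0$ do.
\item[(4)] Extensions of $\pi$ to a $*$-representation $\tilde\pi$ of $A$ on the same Hilbert space correspond to equivariant $*$-isomorphisms $P\simeq H$. Under such an isomorphism
\[
\Pi=(\tilde\pi\ot\id)\delta,\qquad \gamma=(\tau\ot\id)\delta,
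\]
where $\tau:A_0\to\cQ$ is induced by $\tilde\pi$. Two such extensions differ by $R_g$ for some $g\in\Char_*(H)$. If one exists and $\G$ is coamenable, then $\wh J=\cK\ot_{\min}C(\G)$.
\end{itemize}
\end{prop}
\begin{proof}
(1) This is an instance of the pullback theorem of \cite{HW}, and has a short direct proof. The algebra $A$ in \eqref{pullback} has a C*-norm and has coinvariants $B$. The map $A\to A_0$ is onto with kernel $\cK\ot P$, so $I$ is invariant. The range of the canonical map of $A$ projects onto $A_0\ot H$. It also contains $\cK\ot P\ot H$. Indeed, if $1\ot h=\sum_i(p_i\ot1)\delta(p_i')$ in $P\ot H$, then
\[
kk'\ot p\ot h=\sum\nolimits_i(k\ot pp_i\ot1)\,\delta(k'\ot p_i'),\qquad k,k'\in\cK,\ p\in P,
\]
and every compact operator is a product of two. So the canonical map is onto.

(2) Let $e_{ij}$ be matrix units of $I$ with $e_{11}=e$, and put $P=eAe$. This is a comodule $*$-algebra with a C*-norm and with coinvariants $\IC e$. Since $I$ contains an approximate unit for $\wh J$, we have $\wh J=\cK\ot_{\min}e\wh Ae$. Let $\Pi(a)$ be the multiplier of $\wh J$ defined by $a\in A$. Its matrix entries are $e_{1i}ae_{j1}\in P$.

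The space $e\Gamma_Ve=eB^{1\times n}\varphi_V(e)v$ is finite dimensional, because $\varphi_V(e)$ is a projection in $M_n(\cK)$. So for each $a\in A$ all the entries of $\Pi(a)$ lie in one finite dimensional subspace of $P$. Slicing with bounded functionals dual to a basis of this subspace shows that $\Pi(a)\in\cL\ot P$. Thus $\Pi:A\to\cL\ot P$ is a unital equivariant $*$-homomorphism extending $\pi\ot1$. Applying $\Pi$ and then a state of $\cL$ to an identity $\sum(a_i\ot1)\delta(a_i')=1\ot h$, we see that the canonical map of $P$ is onto. Hence $P$ is a compact Galois object.

The map $\Pi$ is injective on $J$ and sends $J$ into $\cK\ot P$. Conversely, let $\eta\in e\Gamma_Ve$. Then $k\ot\eta\in\Gamma_V$ for every finite matrix $k$, hence for every $k\in\cK$ because $\Gamma_V$ is closed. The entries of $k\ot\eta$ lie in $A\cap\wh J=J$. Therefore $\Pi(J)=\cK\ot P$. It follows that $\Pi$ induces a map $\gamma$ on $A_0=A/J$. The resulting map from $A$ to \eqref{pullback} is bijective on the ideals and on the quotients, so it is bijective.

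(3) The restriction of $\Phi$ to $\cK$ is $\Ad W$ for a unitary $W$. As $\Phi(IA)=IA'$, there is an induced isomorphism $\Phi_0$. The map $(\Ad W^*\ot\id)\circ\Phi:\cK\ot P\to\cK\ot P'$ is $\cK$-bilinear. Comparing matrix entries, it equals $\id\ot\theta$, where $\theta$ is its restriction to $e\ot P$. An element of $\cL\ot P'$ is determined by its products with $\cK\ot1$, so $\Pi'\Phi=(\Ad W\ot\theta)\Pi$. This gives \eqref{morph}. The remaining claims are clear.

(4) An extension $\tilde\pi$ restricts to a $*$-character $\omega$ of $eAe=P$, and comparing matrix entries gives $\tilde\pi=(\id\ot\omega)\Pi$. Conversely, every $*$-character of $P$ defines an extension in this way. The formulas follow by identifying $P$ with $H$ through $(\omega\ot\id)\delta$. Finally, $e\wh Ae$ is a C*-completion of $H$. Its norm dominates the reduced norm, because $\Pi$ maps $A$ into the tensor product of $\cL$ with the reduced completion. For coamenable $\G$ it is therefore $C(\G)$.
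\end{proof}

\section{Bundles over the quantum sphere}\label{s4}

For $0<q<1$ the C*-algebra of the standard Podle\'s sphere is $\Sq=\cK+\IC1\subset\cL$ \cite{Po}. In this section $\G$ is arbitrary, and its deformation parameter, if it has one, is unrelated to that of the base.

\subsection{The Ehresmann--Schauenburg algebra of a pair}
For compact Galois objects $P_0$ and $P_1$, consider the coinvariants of the diagonal coaction,
\[
\cC(P_0,P_1)=(P_0\ot P_1)^{coH}\subseteq P_0\ot P_1^{op}.
\]
This is a subalgebra. For $P_0=P_1$ it is the Ehresmann--Schauenburg Hopf algebra. The following universal property is due to Schauenburg \cite{Scha}; see also \cite[\S6.1]{HL}.

\begin{lem}\label{univ}
For a unital algebra $E$, the formula
\begin{equation}\label{tau}
\tau\Big(\sum a\ot\tilde a\Big)\ot1=\sum\gamma(a)(1\ot\tilde a)
\end{equation}
gives a bijection between equivariant unital algebra maps $\gamma:P_0\to E\ot P_1$ and unital algebra maps $\tau:\cC(P_0,P_1)\to E$. There is a unique involution on $\cC(P_0,P_1)$ such that, for every $*$-algebra $E$, the map $\tau$ preserves involutions exactly when $\gamma$ does.
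\end{lem}
\begin{proof}
The right hand side of \eqref{tau} is coinvariant, so it lies in $E\ot1$. In particular it commutes with $1\ot P_1$, and this makes $\tau$ multiplicative. Let $h\mapsto h^{\langle1\rangle}\ot h^{\langle2\rangle}$ be the translation map of $P_1$. Its standard properties \cite[\S\S3.1,\,4.1]{HL} show that
\[
\gamma^u(a)=\big(a_{(0)}\ot a_{(1)}{}^{\langle1\rangle}\big)\ot a_{(1)}{}^{\langle2\rangle}
\]
is an equivariant algebra map $P_0\to\cC(P_0,P_1)\ot P_1$, and that $\tau\mapsto(\tau\ot\id)\gamma^u$ inverts \eqref{tau}.

Now take for $E$ the conjugate opposite algebra of $\cC(P_0,P_1)$, and for $\gamma$ the map $a\mapsto(\id\ot*)\gamma^u(a^*)$. The bijection yields a unique antilinear antihomomorphism of $\cC(P_0,P_1)$ for which $\gamma^u$ preserves adjoints. By uniqueness it is involutive. For any $\gamma$, the map $a\mapsto\gamma(a^*)^*$ then corresponds to $c\mapsto\tau(c^*)^*$.
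\end{proof}

A unital $*$-homomorphism $\tau:\cC(P_0,P_1)\to\cQ$ will be called a \emph{clutching map}. It determines $\gamma:P_0\to\cQ\ot P_1$, and so a bundle $A_\tau=A(P_0,P_1,\gamma)$ over $\Sq$.

\subsection{The classification}
\begin{thm}\label{sphere}
Let $\G$ be a compact quantum group.
\begin{itemize}
\item[(1)] Every $\G$-bundle over $\Sq$ is isomorphic, by a map which is the identity on the base, to $A_\tau$ for some compact Galois objects $P_0,P_1$ and some clutching map $\tau$.
\item[(2)] The bundles $A_\tau$ and $A_{\tau'}$ are isomorphic if and only if there are equivariant $*$-isomorphisms $\theta_i:P_i\to P_i'$ and a unitary $W\in\cL$ with
\[
\tau'\circ(\theta_0\ot\theta_1)=\Ad\dot W\circ\tau .
\]
\item[(3)] The gauge group of $A_\tau$ is the group of pairs $(\theta_0,\theta_1)$ of equivariant algebra automorphisms of $P_0$ and $P_1$ such that $\tau\circ(\theta_0\ot\theta_1)=\tau$.
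\end{itemize}
\end{thm}
\begin{proof}
For any bundle, the composite of $\varphi_V$ with the quotient map $M_n(\Sq)\to M_n(\IC)$ is a finite dimensional representation, so it vanishes on $\cK$. Thus $\cK$ is invariant, and (1) follows from Proposition~\ref{clutch}(2) and Lemma~\ref{univ}. Every $*$-automorphism of $\Sq$ preserves $\cK$. By \eqref{tau}, condition \eqref{morph} with $\Phi_0=\theta_0$ and $\theta=\theta_1$ is the equation in (2). The corresponding isomorphism is the identity on the base exactly when $W$ is a scalar. So (2) and (3) follow from Proposition~\ref{clutch}(3).
\end{proof}

The bundle is said to have \emph{trivial fibres} if $P_0\simeq P_1\simeq H$. Then $\gamma=(\tau\ot\id)\Delta$, and a clutching map is just a unital $*$-homomorphism $\tau:C(\G)\to\cQ$. With $\theta_i=L_{g_i}$, the isomorphism condition reads
\begin{equation}\label{transl}
g_0*\tau'=(\Ad\dot W\circ\tau)*g_1,\qquad g_0,g_1\in\Char_*(H).
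\end{equation}
Such a bundle is \emph{full} if $\tau$ is injective. Two such bundles are \emph{homotopic} if they have clutching maps joined by a pointwise norm continuous path of clutching maps.

\begin{thm}\label{khom}
Consider bundles with trivial fibres over $\Sq$.
\begin{itemize}
\item[(1)] If $\G$ is coamenable and $\Char_*(H)$ is path connected, then $A_\tau\mapsto[\tau]$ is a bijection from the isomorphism classes of full bundles onto $K^1(C(\G))$. For $\G=G_q$, with $G$ of rank $r$, this group is $K_1(G)\simeq\IZ^{2^{r-1}}$.
\item[(2)] For a compact Lie group $G$, the isomorphism classes of bundles correspond to pairs $(Y,\xi)$, modulo left and right translations, where $Y\subseteq G$ is closed and nonempty and $\xi\in K_1(Y)$. The gauge group is the centraliser of $YY^{-1}$ in $G_\IC$.
\item[(3)] For a connected compact Lie group $G$, the map $A_\tau\mapsto[\tau]$ is a bijection from the homotopy classes of bundles onto $K_1(G)$.
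\end{itemize}
\end{thm}
\begin{proof}
(1) The algebra $C(\G)$ is nuclear and has a character, so $\Ext_s(C(\G))=K^1(C(\G))$ by (E2). Translations by $*$-characters are homotopic to the identity, so they act trivially on this group. Now apply \eqref{transl}. For $G_q$ use \S\ref{cqg}.

(2) A clutching map factors through an extension of $C(Y)$ for a unique $Y$, and $\Ext_s(C(Y))=K_1(Y)$. The first claim follows from \eqref{transl}. By Theorem~\ref{sphere}(3), a gauge transformation is a pair $g_0,g_1\in G_\IC$ with $g_0*\tau=\tau*g_1$. This means that $g_0y=yg_1$ for all $y\in Y$. Such a $g_1$ exists exactly when $g_0$ commutes with $YY^{-1}$, and it is then unique.

(3) The map is well defined by (E2) and onto by (1). The group $G$ and the unitary group of $\cL$ are path connected, so any two clutching maps related by \eqref{transl} are joined by a path. By (1) it is then enough to deform any $\tau$ to an injective map. Choose $y\in Y$. By (E1), $\tau$ is conjugate to $\tau\oplus\dot\rho_0$, where $\rho_0(f)=f(y)1$ on $\ell^2$. Choose a dense sequence $(g_k)$ in $G$ in which each term is repeated infinitely often, and minimal geodesics $c_k:[0,1]\to G$ from $y$ to $g_k$. These paths are uniformly Lipschitz, so $\rho_t(f)=\mathrm{diag}\,(f(c_k(t)))_k$ is norm continuous in $t$. The map $\tau\oplus\dot\rho_1$ is injective.
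\end{proof}

\subsection{Charges and examples}
The associated vector bundle $\Gamma_V$ is the projective module defined by the projection $vv^*$. For a bundle with trivial fibres, its \emph{charge} $c_V$ is defined by $[vv^*]=d_V[1]+c_V[e]$ in $K_0(\Sq)=\IZ[1]\oplus\IZ[e]$.

\begin{lem}\label{charge}
One has $c_V=\Ind\tau(u_V)$.
\end{lem}
\begin{proof}
The image of $v$ in $P_0=H$ is $v_0u_V$ for a scalar isometry $v_0$. Hence $T=\tilde\pi(v)$ is an isometry with $\dot T=v_0\tau(u_V)$. The projection $\pi(vv^*)=TT^*$ differs by a compact operator from $v_0v_0^*$, whose class is $d_V[1]$. The difference of their classes is their relative index times $[e]$, and the relative index is $\Ind(v_0^*T)=\Ind\tau(u_V)$.
\end{proof}

\begin{exa}
For the monopole bundle $\G=\U(1)$, and $\tilde\pi$ is the standard representation of $C(\SU_q(2))$ on $\ell^2$. The clutching map sends the generator of $H$ to the class of a unilateral shift or of its adjoint. So $Y=\U(1)$, and the gauge group is $\IC^\times$, as found for the polynomial algebras in \cite[\S3.3]{HL}.
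\end{exa}

\begin{exa}
The group $K_1(C(\SU_q(2)))\simeq\IZ$ is generated by the fundamental matrix. So for each $k\in\IZ$ there is exactly one full $\SU_q(2)$-bundle over $\Sq$, up to isomorphism, whose fundamental vector bundle has charge $k$. For $q<1$ its clutching map does not factor through the classical subgroup $\U(1)$. These are instantons living on a two-sphere. Classically, every $\SU(2)$-bundle over $\mathrm{S}^2$ is trivial.
\end{exa}

\begin{prop}\label{phantom}
Let $G$ be a simply connected semisimple compact Lie group of rank $r\ge3$, and let $0<q\le1$. There are infinitely many pairwise non-isomorphic full $G_q$-bundles over the quantum sphere for which every $\Gamma_V$ is a free left module of rank $d_V$.
\end{prop}
\begin{proof}
In $K_1(C(G_q))$ one has $[u_{V\oplus V'}]=[u_V]+[u_{V'}]$ and $[u_{V\ot V'}]=d_{V'}[u_V]+d_V[u_{V'}]$. The representation ring is generated by $V_1,\dots,V_r$, so the classes $[u_V]$ span a subgroup of rank at most $r$. Its annihilator in $K^1(C(G_q))$ has rank at least $2^{r-1}-r>0$. By Theorem~\ref{khom}(1) and Lemma~\ref{charge}, the elements of this annihilator give pairwise non-isomorphic bundles with all charges zero. Over the AF algebra $\Sq$, projections with the same class in $K_0$ are equivalent, so each $vv^*$ is equivalent to $1_{d_V}$.
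\end{proof}

In particular the Chern--Galois character \cite{BH}, which computes the Chern characters of the associated vector bundles, takes the same values on all these bundles as on the trivial one.

\section{Bundles over quantum flag manifolds}\label{s5}

From now on $\G$ is coamenable.

\subsection{Quantum cell complexes}
\begin{defi}
A \textup{quantum cell complex} is a unital C*-algebra $B$ with a finite composition series whose last quotient is $\IC$ and whose other subquotients are isomorphic to $\cK$.
\end{defi}

Such an algebra is AF and its spectrum $X$ is finite. We write $\pi_x$ for the irreducible representation at $x\in X$, and put $y\le x$ when $\ker\pi_x\subseteq\ker\pi_y$. The unique character $o$ is the least element of $X$. The nonzero quotients of $B$ are again quantum cell complexes. They are the algebras $B_Z$ whose spectrum is a nonempty lower set $Z\subseteq X$. Let $\bar x=\{y:y\le x\}$ and $\partial x=\{y:y<x\}$. For $x\ne o$, the algebra $B_{\bar x}=\pi_x(B)$ contains $\cK$ and defines an extension $\sigma_x:B_{\partial x}\to\cQ$.

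Choose a projection $e_x$ in the ideal with spectrum $\{z:z\ge x\}$ such that $\pi_x(e_x)$ has rank one. This is possible since projections lift in AF algebras. The classes $[e_x]$ form a basis of $K_0(B)$. Those in the spectrum of a given ideal or quotient give a basis of its $K_0$. The coefficient of $[e_x]$ is a homomorphism $\mu_x:K_0(B)\to\IZ$ which factors through $K_0(B_{\bar x})$.

\begin{exa}
Every quantum flag manifold, that is, the quotient of a $q$-deformed simply connected semisimple compact Lie group by a Levi subgroup with $0<q<1$, is a quantum cell complex. Its spectrum is the set of Schubert cells with the Bruhat order \cite[\S\S2--4]{NT}.
\end{exa}

A bundle $A$ over $B$ has \emph{trivial fibres} if each $\pi_x$ extends to a $*$-representation $\tilde\pi_x$ of $A$ on the same Hilbert space. This is the analogue of choosing a point of the total space above $x$. It holds for the quantum group viewed as a bundle over its flag manifold \cite[\S2]{NT}. Since
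\begin{equation}\label{piphi}
\pi_x(\varphi_V(b))=\tilde\pi_x(v)\,\pi_x(b)\,\tilde\pi_x(v)^*,
\end{equation}
all ideals of $B$ are then invariant. By Lemma~\ref{restrict} there are restricted bundles $A_Z$ over the $B_Z$, and $A_{\{o\}}\simeq H$. By Proposition~\ref{clutch}(4), the algebra $\wh A$ has a composition series with subquotients $\cK\ot_{\min}C(\G)$ and last quotient $C(\G)$. So it is separable and nuclear.

For $x\neq o$ the representation $\tilde\pi_x$ induces an \emph{attaching map}
\[
\tau_x:\wh A_{\partial x}\to\cQ
\]
which extends $\sigma_x$. A bundle is \emph{full} if it has trivial fibres and all the $\tau_x$ are injective. By Proposition~\ref{clutch}(4) this does not depend on the choice of the $\tilde\pi_x$. An \emph{equivalence} of bundles over $B$ is an isomorphism whose restriction to $B$ induces the identity on $K_0(B)$. It preserves every ideal of $B$, since ideals of an AF algebra are determined by their $K_0$-groups. For the sphere, trivial fibres and fullness have their earlier meaning, and every isomorphism is an equivalence.

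\subsection{Gauge groups}
\begin{prop}\label{gauge}
Let $A$ be a bundle with trivial fibres over a quantum cell complex. Restriction to $A_{\{o\}}\simeq H$ embeds its gauge group in $\{L_g:g\in\Char(H)\}$. If $A$ is full and $X\ne\{o\}$, the gauge transformations are exactly the maps $R_g$ with $g$ a central character.
\end{prop}
\begin{proof}
A gauge transformation $F$ descends to every $A_Z$. Put $\Pi_x=(\tilde\pi_x\ot\id)\delta$. Proposition~\ref{clutch}, applied to $A_{\bar x}$ for $x\neq o$, gives a character $g_x$ with $\Pi_xF=(\id\ot L_{g_x})\Pi_x$. The same holds trivially for $x=o$. It also shows, by induction, that the $\Pi_y$ with $y\in Z$ are jointly injective on $A_Z$. Applying the counit and working modulo compact operators, we find
\begin{equation}\label{gx}
\tau_x\circ F=\tau_x\circ R_{g_x}\quad\text{on }A_{\partial x},\qquad x\neq o.
\end{equation}
Suppose that $g_y=\varepsilon$ for all $y<x$. Then $F$ is the identity on $A_{\partial x}$, and \eqref{gx} applied to a frame reads $\tau_x(v)=\tau_x(v)g_x(u_V)$. As $\tau_x(v)$ is an isometry and $V$ is arbitrary, $g_x=\varepsilon$. By induction, $g_o=\varepsilon$ forces $F=\id$.

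If $A$ is full, \eqref{gx} says that $F=R_{g_x}$ on $A_{\partial x}$. On the quotient $H$ this gives $L_{g_o}=R_{g_x}$. Applying the counit, $g_x=g_o$, so $g_o$ is central. For a central character $g$ the map $R_g$ is equivariant, hence a gauge transformation. By the first part $F=R_{g_o}$.
\end{proof}

\subsection{Attaching a cell}
Let $D$ be a quantum cell complex, contained unitally in a separable nuclear C*-algebra $C$. For an extension $\tau$ of $C$, let $D_\tau\subseteq C_\tau$ be the preimage of $\tau(D)$. This is an AF algebra, and there is an exact sequence of free abelian groups
\[
0\to\IZ[e]\to K_0(D_\tau)\to K_0(D)\to0 .
\]
A \emph{marking} of $\tau$ is an element $\mu\in\Hom(K_0(D_\tau),\IZ)=K^0(D_\tau)$ with $\mu[e]=1$. Markings exist, and any two differ by an element of $K^0(D)$. Unitaries of $\cL$ act on marked extensions by conjugation.

The quotient map $\kappa:M(D_\tau,C_\tau)\to M(D,C)$ has contractible kernel $M(\cK,\cK)$. By nuclearity it induces isomorphisms in K-theory and K-homology. So we can define
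\[
\chi(\tau,\mu)\in K^0(M(D,C))\qquad\text{by}\qquad\kappa^*\chi(\tau,\mu)=\ev^*\mu .
\]
Clearly
\begin{equation}\label{shift}
\chi(\tau,\mu+\lambda)=\chi(\tau,\mu)+\ev^*\lambda,\qquad\lambda\in K^0(D).
\end{equation}
The image of $\chi(\tau,\mu)$ in $K^1(C)$ under \eqref{puppe} is $[\tau]$, up to a universal sign. To see this, restrict to $M(\cK,C_\tau)$. The map $\kappa$ sends this algebra onto the suspension $M(0,C)$, and $\mu$ restricts to the generator of $K^0(\cK)$. What results is the usual mapping cone description of the class of the extension.

\begin{lem}\label{marked}
The map $(\tau,\mu)\mapsto(\chi(\tau,\mu),\mu[1])$ induces a bijection from the conjugacy classes of marked extensions of $C$ onto $K^0(M(D,C))\times\IZ$.
\end{lem}
\begin{proof}
We first explain how unitaries of $\cQ$ transport markings. Let $\tau'=\Ad w\circ\tau$ with $w\in\cQ$ unitary, and lift $\mathrm{diag}(w,w^*)$ to a unitary $U\in M_2(\cL)$. Then $\Ad U$ carries $(C_\tau\oplus0)+M_2(\cK)$ onto $(C_{\tau'}\oplus0)+M_2(\cK)$, does the same for $D$, and induces the identity on $C$. Adding $M_2(\cK)$ changes neither the K-groups nor the class $\chi$. We obtain an isomorphism $w_*:K_0(D_\tau)\to K_0(D_{\tau'})$ which fixes $[e]$ and satisfies
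\[
\chi(\tau,\mu'\circ w_*)=\chi(\tau',\mu')
\]
for every marking $\mu'$ of $\tau'$. Let $p$ be a projection over $D_\tau$, let $p'$ be a projection lifting $w\dot pw^*$, and let $W\in\cL$ lift $w$. Computing the relative index of $U(p\oplus0)U^*$ and $p'\oplus0$ gives
\begin{equation}\label{wstar}
w_*[p]=[p']+\Ind\big(p'Wp:\operatorname{ran}p\to\operatorname{ran}p'\big)\,[e].
\end{equation}
Hence $w\mapsto w_*$ is multiplicative, $w_*[1]=[1]+\Ind(w)[e]$, and $w_*=(\Ad W)_*$ when $W$ is unitary.

To prove surjectivity, fix $(\chi_0,k)$. By (E2) there is a marked extension $(\tau,\mu)$ such that $\chi(\tau,\mu)$ and $\chi_0$ have the same image in $K^1(C)$. By \eqref{puppe} and \eqref{shift} we can change $\mu$ so that $\chi(\tau,\mu)=\chi_0$. Transport by a unitary of $\cQ$ of suitable index then makes $\mu[1]=k$, without changing $\chi$.

To prove injectivity, let $(\tau,\mu)$ and $(\tau',\mu')$ have the same invariants. Then $[\tau]=[\tau']$, so $\tau'=\Ad w\circ\tau$ for a unitary $w\in\cQ$. Write $\mu'\circ w_*=\mu+\lambda$ with $\lambda\in K^0(D)$. By \eqref{shift} we have $\ev^*\lambda=0$, so by \eqref{puppe} $\lambda$ is the restriction of a class in $K^0(C)$. Represent this class by a unital representation $\rho$ of $C$ and an operator $F$ which is unitary and commutes with $\rho(C)$ modulo compact operators. Thus $\lambda[p]$ is the index of $\rho(p)F\rho(p)$ on the range of $\rho(p)$, for each projection $p$ over $D$.

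By (E1) we may identify $\tau$ with $\tau\oplus\dot\rho$. The unitary $w_1=1\oplus\dot F$ then commutes with $\tau(C)$. Apply \eqref{wstar} to projections of the form $p_1\oplus\rho(p)$, where $p_1$ lifts $\tau(p)$. Their classes generate $K_0(D_\tau)$ together with $[e]$, and we get $\mu\circ(w_1)_*=\mu+\lambda$. So $w_2=ww_1^{-1}$ conjugates $\tau$ to $\tau'$ and satisfies $\mu'\circ(w_2)_*=\mu$. Evaluating on $[1]$ and using $\mu[1]=\mu'[1]$ gives $\Ind(w_2)=0$. Therefore $w_2$ lifts to a unitary of $\cL$, which conjugates $(\tau,\mu)$ to $(\tau',\mu')$.
\end{proof}

Now let $x\neq o$ be a maximal point of $X$. The ideal of $B$ with spectrum $\{x\}$ is $\cK$. Put $B_0=B_{X\setminus\{x\}}$ and $D=B_{\partial x}$. Let $A_0$ be a bundle with trivial fibres over $B_0$, and write $\wh A_{\partial x}$ for the completion of its restriction to $\partial x$. An \emph{attaching datum} for $A_0$ is a pair $(\fJ,\chi)$, where
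\[
\fJ\subseteq\wh A_{\partial x}\ \text{ is a closed ideal with }\fJ\cap D=0,\qquad\chi\in K^0\big(M(D,\wh A_{\partial x}/\fJ)\big).
\]
If $A$ is a bundle with trivial fibres over $B$ which restricts to $A_0$, then each choice of $\tilde\pi_x$ gives the attaching datum $(\ker\tau_x,\chi(\tau_x,\mu_x))$.

\begin{thm}\label{attach}
Let $\G$ be a coamenable compact quantum group, $B$ a quantum cell complex and $x\ne o$ a maximal point of its spectrum.
\begin{itemize}
\item[(1)] Every attaching datum for $A_0$ comes from a bundle with trivial fibres over $B$. In particular $A_0$ always extends to $B$.
\item[(2)] Let $A$ and $A'$ be bundles with trivial fibres over $B$, and fix $\tilde\pi_x$ for $A$. An equivalence $\Phi_0:A_0\to A_0'$ of their restrictions to $B_0$ extends to an equivalence $A\to A'$ if and only if it carries the attaching datum of $A$ to that of $A'$, for some choice of $\tilde\pi_x'$.
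\end{itemize}
\end{thm}
\begin{proof}
(1) Put $C=\wh A_{\partial x}/\fJ$. By Lemma~\ref{marked} there is a marked extension $(\tau,\mu)$ of $C$ with $\chi(\tau,\mu)=\chi$ and $\mu[1]=\mu_x[1]$. Both $(\tau|_D,\mu)$ and $(\sigma_x,\mu_x)$ are marked extensions of $D$, with the same value on $[1]$. Since $M(D,D)$ is contractible, Lemma~\ref{marked} for the pair $D\subseteq D$ shows that they are conjugate. After conjugating $(\tau,\mu)$ we may assume that they are equal. Regard $\tau$ as a map on $A_0$. Then $(A_0,H,(\tau\ot\id)\delta)$ is a clutching datum. By Proposition~\ref{clutch} it defines a bundle with trivial fibres over $B$, with attaching map $\tau$.

(2) Suppose that $\Phi_0$ extends to an equivalence $\Phi$, with restriction $\alpha$ to $B$. Then $\pi_x\circ\alpha=\Ad W\circ\pi_x$ for a unitary $W$. The representation $\tilde\pi_x'=\Ad W\circ\tilde\pi_x\circ\Phi^{-1}$ extends $\pi_x$, and $\tau_x'\circ\Phi_0=\Ad\dot W\circ\tau_x$. As $\alpha_*=\id$, conjugation by $W$ preserves $\mu_x$. So $\Phi_0$ matches the two attaching data.

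Conversely, suppose that it matches them. Then $(\tau_x,\mu_x)$ and $(\tau_x'\circ\Phi_0,\mu_x)$ are marked extensions of $\wh A_{\partial x}/\ker\tau_x$ with the same invariants; in both cases the preimage of $D$ is $\pi_x(B)$. Lemma~\ref{marked} gives a unitary $W$ with
\[
\tau_x'\circ\Phi_0=\Ad\dot W\circ\tau_x,\qquad\mu_x\circ(\Ad W)_*=\mu_x .
\]
By Proposition~\ref{clutch}(3), the pair $(\Ad W\ot\id,\Phi_0)$ is an isomorphism $A\to A'$. The map it induces on $K_0(B)$ preserves $\mu_x$. It also preserves every other $\mu_y$, because $\Phi_0$ is an equivalence. So it is the identity.
\end{proof}

Starting from the unique bundle with trivial fibres over the point, Theorem~\ref{attach} produces all bundles with trivial fibres over $B$ and determines when two are equivalent. The full bundles are those for which $\fJ=0$ at every step.

\subsection{Structure groups of low rank}
Let $\fn(X)$ be the group of integer matrices $(N_{xy})_{x,y\in X}$ with $N_{xy}=0$ unless $y<x$. For a bundle with trivial fibres and a representation $V$, put
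\[
N_V=(\varphi_V)_*-d_V:K_0(B)\to K_0(B),\qquad(N_V)_{xy}=\mu_x(N_V[e_y]).
\]
By \eqref{piphi}, $\varphi_V$ preserves ideals and $\pi_y(\varphi_V(e_y))$ has rank $d_V$. Hence $N_V\in\fn(X)$. This matrix is invariant under equivalence and compatible with restriction to lower sets. Over the sphere its only possibly nonzero entry is the charge $c_V$. The product of frames for $V$ and $V'$ is a frame for $V\ot V'$, so $(\varphi_{V\ot V'})_*=(\varphi_V)_*(\varphi_{V'})_*$. For groups and their $q$-deformations the $N_V$ therefore commute.

\begin{thm}\label{lowrank}
Let $B$ be a quantum cell complex with spectrum $X$, for instance any quantum flag manifold. Let $\G=G_q$, where $G$ is a simply connected semisimple compact Lie group of rank $r\le2$ and $0<q\le1$. We also allow $\G=\U(1)$, with $r=1$ and $V_1$ the defining character. Write $N_i=N_{V_i}$.
\begin{itemize}
\item[(1)] Two full $\G$-bundles over $B$ are equivalent if and only if they have the same matrices $N_1,\dots,N_r$.
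\item[(2)] If $r=1$, every element of $\fn(X)$ is the matrix $N_1$ of a full bundle.
\item[(3)] If $r=2$ and $q=1$, a pair $(N_1,N_2)\in\fn(X)^2$ comes from a full bundle if and only if $N_1N_2=N_2N_1$.
\end{itemize}
\end{thm}

The proof rests on two lemmas, in which $\G$ is as in the theorem and $A$ has trivial fibres. Put $\Lambda_j(A)=K_j(M(B,\wh A))$. For a projection $p$ over $B$, the partial isometry $vp$ has source projection $1_{d_V}\ot p$ and range projection $\varphi_V(p)$. By \S\ref{ext} we obtain a homomorphism
\[
\beta_V:K_0(B)\to\Lambda_0(A),\qquad\beta_V[p]=[vp],\qquad\text{with}\quad\ev_*\circ\beta_V=N_V .
\]
It does not depend on the frame, and it is natural for isomorphisms and restrictions. We write $\beta_i=\beta_{V_i}$.

\begin{lem}\label{gen}
The group $\Lambda_0(A)$ is generated by the images of $\beta_1,\dots,\beta_r$, and $\Lambda_1(A)$ is free. Consequently
\[
K^0(M(B,\wh A))=\Hom(\Lambda_0(A),\IZ).
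\]
If $r=1$, then $\Lambda_1(A)=0$ and $\beta_1$ is an isomorphism.
\end{lem}
\begin{proof}
Over a point the counit splits off $\IZ[1]$ from $K_0(C(\G))$. So
\[
\Lambda_0(H)=K_1(C(\G)),\qquad\Lambda_1(H)=K_0(C(\G))/\IZ[1],
\]
and $\beta_V[1]=\pm[u_V]$. In this case the claims on the groups $\Lambda_j$ follow from \S\ref{cqg}, or are evident for $\U(1)$.

In general we use induction on $|X|$. Let $x\neq o$ be maximal and let $A_0$ be the restriction of $A$ to $X\setminus\{x\}$. By Proposition~\ref{clutch}(4), the kernel of $M(B,\wh A)\to M(B_0,\wh A_0)$ is $\cK\ot_{\min}M(\IC,C(\G))$. So there is a cyclic exact sequence
\[
\Lambda_0(H)\to\Lambda_0(A)\to\Lambda_0(A_0)\to\Lambda_1(H)\to\Lambda_1(A)\to\Lambda_1(A_0)\to\Lambda_0(H).
\]
Take $e_x=e$. In $\cK\ot H$ we have
\[
ve=\big(\tilde\pi_x(v)e\ot1\big)\,(e\ot u_V),
\]
and the first factor is a partial isometry over $\cK$. Hence the first map of the sequence sends $\beta_V[1]$ to $\beta_V[e]$. By induction $\Lambda_0(A_0)$ is generated by the images of the $\beta_i$, and these lift to $\Lambda_0(A)$ because $K_0(B)\to K_0(B_0)$ is onto. This proves the claim on generators, and shows that the map $\Lambda_0(A_0)\to\Lambda_1(H)$ vanishes. Thus $\Lambda_1(A)$ is an extension of a subgroup of the free group $\Lambda_1(A_0)$ by the free group $\Lambda_1(H)$, so it is free.

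If $r=1$, then all the groups $\Lambda_1$ vanish and $\Lambda_0(A)$ is free of rank $|X|$. The surjection $\beta_1$ is then an isomorphism. Finally, $M(B,\wh A)$ is built by extensions from nuclear algebras satisfying the UCT, so it satisfies the UCT. This gives the formula for $K^0$.
\end{proof}

\begin{lem}\label{row}
Let $A$ be full and $x\ne o$. For every $y<x$, the pairing of $\chi(\tau_x,\mu_x)$ with $\beta_V[e_y]\in\Lambda_0(A_{\partial x})$ is $(N_V)_{xy}$.
\end{lem}
\begin{proof}
Put $\tau=\tau_x$, $D=B_{\partial x}$ and $C=\wh A_{\partial x}$. The partial isometry $s=\tilde\pi_x(ve_y)$ is a matrix over $C_\tau$, with source and range projections over $D_\tau=\pi_x(B)$. Its class satisfies $\kappa_*[s]=\beta_V[e_y]$. By the definition of $\chi$, the pairing is $\mu_x(\ev_*[s])=\mu_x(N_V[e_y])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowrank}]
We argue by induction on $|X|$, all three claims being trivial for a point. Let $x\ne o$ be maximal.

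(1) Let $A$ and $A'$ be full with the same matrices. By induction there is an equivalence $\Phi_0:A_0\to A_0'$. It acts trivially on $K_0(B_{\partial x})$, so it matches the elements $\beta_i[e_y]$, $y<x$, of the two bundles. By Lemma~\ref{row}, the classes $\chi(\tau_x,\mu_x)$ and $\chi(\tau_x',\mu_x)$ take the same values on these elements. By Lemma~\ref{gen}, $\Phi_0$ carries one class to the other. Both ideals $\fJ$ are zero, so $\Phi_0$ extends to an equivalence by Theorem~\ref{attach}(2).

(2) Given $N\in\fn(X)$, choose by induction a full bundle $A_0$ whose matrix is the restriction of $N$ to $X\setminus\{x\}$. By Lemma~\ref{gen}, the $\beta_1[e_y]$ with $y<x$ form a basis of $\Lambda_0(A_{\partial x})$. So there is a class $\chi$ with value $N_{xy}$ on $\beta_1[e_y]$. By Theorem~\ref{attach}(1) and Lemma~\ref{row}, the datum $(0,\chi)$ gives a full bundle with matrix $N$.

(3) We have seen that the matrices of a bundle commute. Given a commuting pair, choose by induction a full bundle $A_0$ realising its restriction to $X\setminus\{x\}$. Put $E=K_0(B_{\partial x})\simeq\IZ^n$ and $\Lambda=\Lambda_0(A_{\partial x})$, and consider the Koszul complex
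\[
E\xrightarrow{\ d_2\ }E^2\xrightarrow{\ d_1\ }E,\qquad d_2(a)=(N_2a,-N_1a),\quad d_1(a_1,a_2)=N_1a_1+N_2a_2 .
\]
A choice of rows with index $x$ for the two matrices is a homomorphism $E^2\to\IZ$. The extended matrices commute exactly when this homomorphism vanishes on the image of $d_2$. Such homomorphisms form a group $\mathcal Z$ of rank $2n-\rk d_2$.

By Theorem~\ref{attach}(1) and Lemmas~\ref{gen} and~\ref{row}, the rows realised by full extensions of $A_0$ are the homomorphisms which factor through the surjection $(\beta_1,\beta_2):E^2\to\Lambda$. They form a subgroup $\Hom(\Lambda,\IZ)$ of $\mathcal Z$, and the quotient is torsion free. So it remains to show that $\Lambda$ has rank $2n-\rk d_2$.

We use the Hodgkin spectral sequence \cite{RS}. For a compact connected Lie group $G$ with torsion free fundamental group, acting on a separable nuclear C*-algebra $C$, it reads
\[
E^2_{s,t}=\mathrm{Tor}^{R(G)}_s(\IZ,K^G_t(C))\ \Longrightarrow\ K_{s+t}(C).
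\]
Take $C=\wh A_{\partial x}$. As the action is free, $K^G_*(C)=K_*(B_{\partial x})$, which is $E$ in even degree and zero in odd degree. The ring $R(G)=\IZ[V_1,V_2]$ acts by tensoring with the associated bimodules. That is, $V$ acts by $(\varphi_V)_*$, or by $(\varphi_{\bar V})_*$ depending on conventions. This ambiguity does not affect the Tor groups, since conjugation is an automorphism of $R(G)$ preserving dimensions. So the $E^2$-term is the homology of the Koszul complex above, placed in degrees $0\le s\le2$ with $t$ even. All differentials vanish for degree reasons, and
\[
K_1(C)\simeq\ker d_1/\operatorname{im}d_2 .
\]
On the other hand $K_1(B_{\partial x})=0$ and $\ev_*\circ(\beta_1,\beta_2)=d_1$. The K-theory sequence of the mapping cone therefore gives
\[
0\to K_1(C)\to\Lambda\to\operatorname{im}d_1\to0 .
\]
Hence $\rk\Lambda=(2n-\rk d_1-\rk d_2)+\rk d_1=2n-\rk d_2$, as required.
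\end{proof}

\begin{exa}
The spectrum of the quantum projective space $\IC\mathrm{P}^n_q$ is a chain with $n+1$ elements. So the equivalence classes of full $\SU_q(2)$-bundles over it are parametrised by $\IZ^{n(n+1)/2}$. Full bundles with structure group $\SU(3)$, $\mathrm{Sp}(2)$ or $\mathrm{G}_2$ correspond to commuting pairs of strictly triangular integer matrices of size $n+1$. The Bruhat order on the symmetric group $S_3$ has $13$ strict relations. So the full $\SU_q(2)$-bundles over the quantum flag manifold of $\SU(3)$ are parametrised by $\IZ^{13}$. By Proposition~\ref{gauge}, all these $\SU_q(2)$-bundles have gauge group $\IZ_2$.
\end{exa}

\begin{rem}
The bound $r\le2$ in Theorem~\ref{lowrank}(1) is sharp, by Proposition~\ref{phantom}. In higher rank one needs the whole relative class of Theorem~\ref{attach}. For $r=2$ and $q<1$ the two matrices commute and are a complete invariant, but we have not proved that every commuting pair occurs.
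\end{rem}

\appendix
\section{Comparison with classical clutching}

Let $G$ be a connected compact Lie group. A principal $G$-bundle over $\mathrm{S}^{2n}$ is obtained from trivial bundles over the two hemispheres by a map $f:\mathrm{S}^{2n-1}\to G$, and the isomorphism classes form the group $\pi_{2n-1}(G)$. Let $T_n:C(\mathrm{S}^{2n-1})\to\cQ$ be the Toeplitz extension of the unit ball in $\IC^n$. Its class generates $K_1(\mathrm{S}^{2n-1})$ \cite{HR}. The composite $T_n\circ f^*:C(G)\to\cQ$ is a clutching map in the sense of \S\ref{s4}. In the notation of Theorem~\ref{khom}, the set $Y$ is the image of $f$, and the class in $K_1(G)$ is $f_*[T_n]$.

So a classical bundle over an even sphere of any dimension gives a bundle over $\Sq$, and on homotopy classes this is the K-homological Hurewicz map
\[
\pi_{2n-1}(G)\longrightarrow K_1(G).
\]
The identity map of $\U(1)$ gives a monopole, and the identity map of $\SU(2)$ gives an instanton, of charge $\pm1$. All dimensions appear at once because the C*-algebra $\cK$ of a quantum cell does not record the dimension of the cell it deforms.

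\begin{thebibliography}{99}
\bibitem{BDH} P.~F.~Baum, K.~De~Commer, P.~M.~Hajac, \emph{Free actions of compact quantum groups on unital C*-algebras}, Doc. Math. 22 (2017), 825--849.
\bibitem{BT} E.~B\'edos, L.~Tuset, \emph{Amenability and co-amenability for locally compact quantum groups}, Internat. J. Math. 14 (2003), 865--884.
\bibitem{BRV} J.~Bichon, A.~De~Rijdt, S.~Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. 262 (2006), 703--728.
\bibitem{Bl} B.~Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.
\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas, P.~A.~Fillmore, \emph{Extensions of C*-algebras and K-homology}, Ann. of Math. 105 (1977), 265--324.
\bibitem{BH} T.~Brzezi\'nski, P.~M.~Hajac, \emph{The Chern--Galois character}, C. R. Math. Acad. Sci. Paris 338 (2004), 113--116.
\bibitem{BM} T.~Brzezi\'nski, S.~Majid, \emph{Quantum group gauge theory on quantum spaces}, Comm. Math. Phys. 157 (1993), 591--638.
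\bibitem{BK} R.~J.~Budzy\'nski, W.~Kondracki, \emph{Quantum principal fiber bundles: topological aspects}, arXiv:hep-th/9401019.
\bibitem{Bu} R.~C.~Busby, \emph{Double centralizers and extensions of C*-algebras}, Trans. Amer. Math. Soc. 132 (1968), 79--99.
\bibitem{GR} J.~Gabe, E.~Ruiz, \emph{The unital Ext-groups and classification of C*-algebras}, arXiv:1810.10947.
\bibitem{HW} P.~M.~Hajac, E.~Wagner, \emph{The pullbacks of principal coactions}, Doc. Math. 19 (2014); arXiv:1001.0075.
\bibitem{HL} X.~Han, G.~Landi, \emph{Gauge groups and bialgebroids}, Lett. Math. Phys. 111 (2021).
\bibitem{Ha} M.~Haslehurst, \emph{Relative K-theory for C*-algebras}, arXiv:2106.02620.
\bibitem{HR} N.~Higson, J.~Roe, \emph{Analytic K-homology}, Oxford Univ. Press, 2000.
\bibitem{Ho} L.~Hodgkin, \emph{On the K-theory of Lie groups}, Topology 6 (1967), 1--36.
\bibitem{Ne} S.~Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. 7 (2014), 413--437.
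\bibitem{NT} S.~Neshveyev, L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. 312 (2012), 223--250.
\bibitem{Pf} M.~J.~Pflaum, \emph{Quantum groups on fibre bundles}, Comm. Math. Phys. 166 (1994), 279--315.
\bibitem{Po} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. 14 (1987), 193--202.
\bibitem{Pu} I.~F.~Putnam, \emph{An excision theorem for the K-theory of C*-algebras}, J. Operator Theory 38 (1997), 151--171.
\bibitem{Ro} M.~R{\o}rdam, \emph{Classification of extensions of certain C*-algebras by their six term exact sequences in K-theory}, Math. Ann. 308 (1997), 93--117.
\bibitem{RS} J.~Rosenberg, C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for equivariant K-theory and KK-theory}, Mem. Amer. Math. Soc. 62 (1986), no.~348.
\bibitem{Scha} P.~Schauenburg, \emph{Hopf bigalois extensions}, Comm. Algebra 24 (1996), 3797--3825.
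\bibitem{Schn} H.-J.~Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.
\bibitem{SW1} K.~Schwieger, S.~Wagner, \emph{Part I, Free actions of compact Abelian groups on C*-algebras}, arXiv:1505.00688.
\bibitem{SW3} K.~Schwieger, S.~Wagner, \emph{Part III, Free actions of compact quantum groups on C*-algebras}, SIGMA 13 (2017), 062.
\bibitem{Vo} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.
\end{thebibliography}

\end{document}
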